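\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\St}{\mathbb S^2}
\newcommand{\M}{\mathcal M_{0,n}}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Dic}{\operatorname{Dic}}
\newcommand{\BH}{\operatorname{BH}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{The integral cohomology of the braid groups and the mapping class groups of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{Let $n\geq 3$. We determine, in every degree, the integral cohomology groups of the sphere braid group $B_n(\St)$ and of the mapping class group of the $n$-punctured sphere. In each positive even degree there is a distinguished cyclic summand, whose order is dictated by the finite subgroups. For $B_n(\St)$ this order is $2n(n-1)(n-2)$ or $2(n-1)$, according as the degree is $0$ or $2$ modulo $4$. All of the remaining torsion has square-free exponent, and is given by explicit generating functions. As a consequence, we obtain the Farrell cohomology groups of $B_n(\St)$.}
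\end{abstract}

\section{Introduction}\label{sec:intro}

For a surface $X$, let $F_n(X)$ and $D_n(X)$ be the spaces of ordered and of unordered configurations of $n$ distinct points of $X$. The \emph{braid group} $B_n(X)$ is $\pi_1(D_n(X))$. The space $D_n(\C)$ is aspherical, and its cohomology, which is thus that of Artin's group $B_n$, was computed by Arnol'd, Fuks, F.~Cohen and Vainshtein~\cite{Ar,Fu,Co1,Va}.

The sphere behaves differently. From now on, let $n\geq 3$. The group $B_n(\St)$ has the usual generators $\sigma_1,\ldots,\sigma_{n-1}$, and the exponent sum $\xi\colon B_n(\St)\to \Z_{2(n-1)}$ is its Abelianisation. The full twist $\Delta_n=(\sigma_1\cdots\sigma_{n-1})^n$ is central of order $2$, and the quotient $B_n(\St)/\langle\Delta_n\rangle$ is the mapping class group $\M$ of the sphere with $n$ unordered marked points~\cite{Bi}. The torsion elements were described by Murasugi~\cite{Mu}. In particular, $\alpha_1=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2$ has order $2(n-1)$. The finite subgroups were classified by Gon\c{c}alves and Guaschi, using Stukow's classification for $\M$~\cite{St}.

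\begin{thm}[\cite{GG}]\label{th:gg}
The group $B_n(\St)$ contains the cyclic group $\Z_{2(n-1)}$ and the dicyclic groups $\Dic_{4n}$ and $\Dic_{4(n-2)}$. Each finite subgroup of $B_n(\St)$ embeds in one of these or in a binary polyhedral group.
\end{thm}

As explained in~\cite{GG}, these finite groups have cohomological period $2$ or $4$ because the universal cover of $D_n(\St)$ has the homotopy type of $\mathbb S^3$. This leads to the question of what the cohomology of $B_n(\St)$ itself is, and how much of it is due to the finite subgroups. Since $D_n(\St)$ is not aspherical, the answer cannot be read off from the cohomology of that space, which is known by work of Salvatore and Schiessl. For a prime $p$, let $P_{n,p}(x)$ be the Poincar\'e polynomial of $H^*(D_n(\St);\F_p)$. For $p$ odd, set
\[
Q_p(x,z)=\prod_{i\geq 1}\frac{1+x^{2p^i-1}z^{2p^i}}{1-x^{2p^i-2}z^{2p^i}}.
\]

\begin{thm}[\cite{Sa,Sc}]\label{th:conf}\mbox{}
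\begin{enumerate}[(a)]
\item We have
\begin{align*}
\sum_{n\geq 0}P_{n,2}(x)z^n&=(1+x^2z)\prod_{i\geq 0}\frac{1}{1-x^{2^i-1}z^{2^i}},\\
\sum_{n\geq 0}P_{n,p}(x)z^n&=\left(\frac{1+x^3z^3}{1-z}+\frac{x^2z+xz^{p+1}}{1-z^p}\right)Q_p(x,z)\quad\text{for $p$ odd.}
\end{align*}
\item Let $n\geq 3$. In degrees $0$, $1$ and $2$, the integral cohomology of $D_n(\St)$ is $\Z$, $0$ and $\Z_{2(n-1)}$. In degree $3$, it is $\Z$ if $n=3$ and $\Z\oplus\Z_2$ otherwise. In higher degrees, it is finite of square-free exponent.
\end{enumerate}
\end{thm}

The cohomology of $\M$ has been studied mainly with field coefficients: by Benson and Cohen for $n=6$~\cite{BC}, and by Cohen~\cite{Co2} and B\"odigheimer, Cohen and Peim~\cite{BCP} in general (see the survey~\cite{CM}). Rossi recently computed the mod~$p$ homology of the related group $B_n/Z(B_n)$~\cite{Ro1,Ro2}. As far as we know, the integral cohomology of $B_n(\St)$ and of $\M$ has not been published for general $n$. The purpose of this paper is to determine it.

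Let $G$ be one of these two groups, and let $d=\gcd(n,2)$. Set $m_k=1$ if $k$ is odd, and define $m_k$ for even $k\geq 2$ by the following table.
\[
\begin{array}{c|cc}
G & k\equiv 0 \bmod 4 & k\equiv 2\bmod 4\\ \hline
B_n(\St) & 2n(n-1)(n-2) & 2(n-1)\\
\M & n(n-1)(n-2)/d & d(n-1)
\end{array}
\]
For each prime $p$, set
\begin{equation}\label{eq:Pi}
\Pi_p(x)=\begin{cases}
P_{n,p}(x)/(1+x^3) & \text{if $p\nmid 2n(n-1)(n-2)$,}\\
P_{n,2}(x)/\bigl((1-x^2)(1-x^3)\bigr) & \text{if $G=\M$, $p=2$, $n$ even,}\\
P_{n,p}(x)/(1-x^4) & \text{otherwise,}
\end{cases}
\end{equation}
and define integers $r_k(p)$ by
\begin{equation}\label{eq:r}
\sum_{k\geq 1}r_k(p)x^k=\frac{x\,(\Pi_p(x)-1)}{1+x}.
\end{equation}

\begin{thm}\label{th:main}
Let $n\geq 3$, and let $G$ be $B_n(\St)$ or $\M$. Then for all $k\geq 1$,
\[
H^k(G;\Z)\cong \Z_{m_k}\oplus\bigoplus_{\text{$p$ prime}}(\Z_p)^{\,r_k(p)-\epsilon_k(p)},
\]
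where $\epsilon_k(p)=1$ if $p$ divides $m_k$, and $\epsilon_k(p)=0$ otherwise.
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The integer $2n(n-1)(n-2)$ is the least common multiple of the orders of the three groups named in Theorem~\ref{th:gg}. Hence $H^*(B_n(\St);\Z)$ has an element of order $p^s$, where $s\geq 2$, if and only if $B_n(\St)$ has a subgroup of order $p^s$. On the other hand, $p$-torsion of exponent $p$ also occurs for primes $p$ that divide the order of no finite subgroup.
\item The series $\Pi_p$ is the Poincar\'e series of $H^*(G;\F_p)$. This part of the computation overlaps with~\cite{BCP}, and we claim no novelty for it. We give a short proof because we need the module structure. The fixed point count used there follows Rossi's treatment of the plane~\cite{Ro1,Ro2}, and the use of the Bockstein homomorphism goes back to~\cite{Va,Co1}.
\item Theorem~\ref{th:main} is an additive statement, and we do not determine the cup product. Nor do we settle the harder open problems about these groups, such as the full computation of their lower algebraic $K$-theory, or whether they embed in $\operatorname{GL}_N(\Z)$ for all $n$.
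\end{enumerate}
\end{rems}

In Section~\ref{sec:classes}, we define the classes that will generate the summands $\Z_{m_k}$. The mod~$p$ cohomology is obtained in Section~\ref{sec:modp}. In Section~\ref{sec:finite}, we use the finite subgroups to compute the orders of our classes, and in Section~\ref{sec:bock} we show that there is no other torsion of order $p^2$, which proves Theorem~\ref{th:main}. The Farrell cohomology of $B_n(\St)$ and some examples are given in Section~\ref{sec:farrell}.

\section{Some characteristic classes of $B_n(\St)$ and $\M$}\label{sec:classes}

We write $D=D_n(\St)$, $\Gamma=B_n(\St)$ and $M=\M$. Coefficients are integral unless stated otherwise. If a compact Lie group $K$ acts on a space $X$, then $X_K=EK\times_K X$ denotes the Borel construction. The group $\SO(3)$ acts on $D$ by rotations, and $\SU$ acts through it. The following lemma is well known.

\begin{lem}\label{lem:kpi}
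The space $D_{\SU}$ is a $K(\Gamma,1)$, and $D_{\SO(3)}$ is a $K(M,1)$.
\end{lem}

\begin{proof}
We have $F_n(\St)\cong \operatorname{PSL}(2,\C)\times W$ equivariantly, where $W=F_{n-3}(\C\setminus\{0,1\})$ is aspherical. So $F_n(\St)_{\SO(3)}\simeq W$ and $F_n(\St)_{\SU}\simeq K(\Z_2,1)\times W$. These spaces are finite covers of the two in the statement, which are therefore aspherical. Their fundamental groups are given by the fibration $K\to EK\times D\to D_K$, since $\SU$ is simply connected and the generator of $\pi_1(\SO(3))$ is sent to $\Delta_n$.
\end{proof}

In particular, the cohomology groups of $\Gamma$ and $M$ are finitely generated. Let $e\in H^4(\Gamma)$ be the pull-back of $c_2\in H^4(B\SU)$. Up to homotopy, $D$ is an $\mathbb S^3$-bundle over $K(\Gamma,1)$ with Euler class $e$. Let $q\in H^4(M)$ and $w_2,w_3\in H^*(M;\F_2)$ be the pull-backs of the Pontryagin and Stiefel--Whitney classes of $B\SO(3)$. Then $q$ reduces to $w_2^2$ modulo $2$, and its image in $H^4(\Gamma)$ is $-4e$.

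We shall also use the universal sphere
\[
\pi\colon E=(D\times\St)_{\SO(3)}\longrightarrow D_{\SO(3)}.
\]
Note that $E=D_{\SO(2)}$. Let $c\in H^2(E)$ be the Euler class of the vertical tangent bundle. It is the pull-back of a generator of $H^2(B\SO(2))$, we have $c^2=\pi^*q$, and $c$ reduces to $\pi^*w_2$. The marked points form an $n$-sheeted multisection of $\pi$, whose normal bundle is the restriction of the vertical tangent bundle. So its dual class $\delta\in H^2(E)$ satisfies $\delta^2=\delta c$. Integration along the fibre gives $\pi_*c=2$, $\pi_*\delta=n$ and $\pi_*(c^2)=0$.

\begin{lem}\label{lem:kill}
We have $2n(n-1)(n-2)\,e=0$ and $\frac1d\,n(n-1)(n-2)\,q=0$.
\end{lem}

\begin{proof}
Let $D'\to D$ be the cover of degree $n(n-1)(n-2)$ in which three of the points are labelled. It maps equivariantly to $F_3(\St)$. Now $F_3(\St)_{\SO(3)}$ is contractible, and $F_3(\St)_{\SU}$ is a $K(\Z_2,1)$. So $q$ and $2e$ vanish on the Borel constructions of $D'$, and by transfer they are annihilated by $n(n-1)(n-2)$. This proves the lemma, except for the statement about $q$ when $n=2l$ is even.

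In that case, $\pi_*(\delta-lc)=0$, so by the Gysin sequence $\delta=lc+\pi^*v$ for some $v\in H^2(M)$. Omitting $\pi^*$, we obtain
\[
0=\delta(\delta-c)=l(l-1)\,q+(n-1)\,vc+v^2.
\]
Applying $\pi_*$ gives $2(n-1)v=0$. Multiplying by $c$ and then applying $\pi_*$ gives $2l(l-1)q+2v^2=0$. Hence $2l(l-1)(n-1)q=0$, as required.
\end{proof}

Let $R$ be $\Q$, or else $\Z_{(p)}$ or $\F_p$ where $p\nmid 2n(n-1)(n-2)$. By Lemma~\ref{lem:kill}, $e$ vanishes with coefficients in $R$. So some class of $H^3(D;R)$ restricts to a generator on the fibre $\mathbb S^3$, and by the Leray--Hirsch theorem,
\begin{equation}\label{eq:split}
H^k(D;R)\cong H^k(\Gamma;R)\oplus H^{k-3}(\Gamma;R)\quad\text{for all $k$.}
\end{equation}
Since $\Gamma\to M$ has kernel $\Z_2$, it induces an isomorphism in cohomology once $2$ is inverted. Taking $R=\Q$ and using Theorem~\ref{th:conf}(b), we see that $H^k(\Gamma)$ and $H^k(M)$ are finite for all $k\geq 1$.

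It follows that for both groups, $H^2$ is the character group of the Abelianisation. So $H^2(\Gamma)$ is cyclic of order $2(n-1)$, generated by the class $a$ that corresponds to $\xi$. Since $\xi(\Delta_n)=n(n-1)$, the group $H^2(M)$ is cyclic of order $d(n-1)$. Let $b$ be a generator. For even $k\geq 2$, we define $y_k\in H^k(G)$ by
\[
y_{4j}=e^j,\ \ y_{4j+2}=ae^j\ \ \text{if $G=\Gamma$},\qquad
y_{4j}=q^j,\ \ y_{4j+2}=bq^j\ \ \text{if $G=M$}.
\]
By the above, $m_ky_k=0$. After localising at an odd prime, the classes $y_k$ of $M$ are sent to unit multiples of those of $\Gamma$, and the integers $m_k$ of the two groups agree up to units. Thus $M$ will only require separate treatment at the prime~$2$.

\section{The cohomology with coefficients in $\F_p$}\label{sec:modp}

In this section, the coefficients are in $\F_p$. Let $t(X)=\sum_i\dim H^i(X)$, and set $A_p(z)=\sum_{m\geq 0}t(D_m(\C))z^m$. By~\cite{Fu,Co1,Va},
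\[
A_2(z)=\prod_{i\geq 0}\frac{1}{1-z^{2^i}},\qquad
A_p(z)=\frac{1+z^2}{1-z}\,Q_p(1,z)\quad\text{for $p$ odd.}
\]

\begin{lem}\label{lem:punct}
If $X$ is the complement of $s$ points in $\C$, then $\sum_m t(D_m(X))z^m=A_p(z)/(1-z)^s$.
\end{lem}

\begin{proof}
We use induction on $s$. Let $X'=X\setminus\{x_0\}$. The complement of $D_m(X')$ in $D_m(X)$ is a closed submanifold of codimension $2$ with trivial normal bundle, and is diffeomorphic to $D_{m-1}(X')$. Pushing $X$ off a ray that joins $x_0$ to infinity gives an embedding of $X$ in $X'$ that is isotopic in $X$ to the identity. So $D_m(X')\to D_m(X)$ is surjective in homology. The exact sequence of the pair then yields $t(D_m(X'))=t(D_m(X))+t(D_{m-1}(X'))$.
\end{proof}

\begin{prop}\label{prop:formal}
In each of the following cases, the Serre spectral sequence of $D\to D_K\to BK$ collapses:
\begin{enumerate}[(a)]
\item $K=\SU$, and $p$ divides $2n(n-1)(n-2)$.
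\item $K=\SO(2)$, and $p=2$.
\item $K=\SO(3)$, $p=2$, and $n$ is even.
\end{enumerate}
Consequently, $H^*(D_K)$ is a free $H^*(BK)$-module, and its quotient by $H^{>0}(BK)\cdot H^*(D_K)$ is $H^*(D)$.
\end{prop}

\begin{proof}
Let $L\subset K$ be a subgroup of order $p$ in cases~(a) and~(b), and a Klein four-group in case~(c). Then $H^*(BK)\to H^*(BL)$ is injective, and $L$ acts trivially on $H^*(D)$ because $K$ is connected. So the $E_2$-term for $K$ injects into that for $L$, and it suffices to show that the spectral sequence for $L$ collapses. By Borel's criterion~\cite[Theorem~3.10.4]{AP}, this is the case if $t(D^L)=t(D)$, where $D^L$ is the fixed point set.

In case~(a) with $p=2$, the group $L$ is central and $D^L=D$ (this is Duflot's argument~\cite{Du}). In the other instances of~(a) and~(b), $L$ is generated by a rotation of order $p$. An invariant configuration consists of a subset of the two poles and a configuration in $\C^*/L\cong\C^*$. By Lemma~\ref{lem:punct}, $t(D^L)$ is the coefficient of $z^n$ in
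\begin{equation}\label{eq:fixed}
(1+z)^2A_p(z^p)/(1-z^p).
\end{equation}
If $p=2$, then $A_2(z^2)=(1-z)A_2(z)$, so~\eqref{eq:fixed} is equal to $(1+z)A_2(z)$. By Theorem~\ref{th:conf}(a), this is $\sum_n P_{n,2}(1)z^n$, which proves~(b).

Suppose that $p$ is odd, and write $Q=Q_p(1,z)$, which is a series in $z^p$. Then $A_p(z^p)=(1+z^p)Q$, so~\eqref{eq:fixed} is equal to
\[
(1+2z+z^2)\,\frac{1+z^p}{1-z^p}\,Q.
\]
On the other hand,
\[
\sum_n P_{n,p}(1)z^n=\left(\frac{1+z^3}{1-z}+z\,\frac{1+z^p}{1-z^p}\right)Q.
\]
For $i\in\{0,1,2\}$, the terms of $(1+z^3)/(1-z)=1+z+z^2+2z^3+2z^4+\cdots$ whose exponent is congruent to $i$ modulo $p$ add up to $z^i(1+z^p)/(1-z^p)$. So the two series have the same coefficient of $z^n$ whenever $n\equiv 0,1,2\bmod p$. This proves~(a).

In case~(c), $L$ has three orbits of size $2$ in $\St$. It acts freely on their complement, and the quotient is a twice-punctured plane. So $t(D^L)$ is the coefficient of $z^n$ in $(1+z^2)^3A_2(z^4)/(1-z^4)^2$. The even part of
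\[
(1+z)A_2(z)=\frac{1+z}{1-z}\cdot\frac{A_2(z^4)}{1-z^2}
\]
is $(1+z^2)A_2(z^4)/(1-z^2)^2$, which is the same series.
\end{proof}

It remains to consider $M$ when $p=2$ and $n$ is odd. We denote the Bockstein homomorphism in mod~$p$ cohomology by $\beta$.

\begin{prop}\label{prop:odd}
Let $n$ be odd, and let $H=H^*(M;\F_2)$. Then $w_2$ is the reduction of $b$, and is not a zero divisor in $H$. Further, there are isomorphisms, compatible with $\beta$,
\[
H^k(D;\F_2)\cong (H/w_2H)^k\oplus (H/w_2H)^{k-2}.
\]
\end{prop}

\begin{proof}
The integral class $h=\delta-\frac{n-1}{2}c$ satisfies $\pi_*h=1$. By the Leray--Hirsch theorem, $H^*(E;\F_2)=H\oplus Hh$, and $\beta$ preserves this decomposition. By Proposition~\ref{prop:formal}(b), $c=\pi^*w_2$ is not a zero divisor in $H^*(E;\F_2)$, and the quotient by $c$ is $H^*(D;\F_2)$. This proves all but the first claim.

Since $\pi_*(c-2h)=0$, we have $c-2h=\pi^*v$ for some $v\in H^2(M;\Z)$. Thus $v$ reduces to $w_2$, which is non-zero. So $v$ is an odd multiple of $b$, and $b$ also reduces to $w_2$.
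\end{proof}

\begin{cor}\label{cor:series}
For $G\in\{\Gamma,M\}$ and all $p$, the Poincar\'e series of $H^*(G;\F_p)$ is $\Pi_p(x)$. Hence $r_k(p)$ is the number of cyclic factors of the $p$-primary part of $H^k(G;\Z)$.
\end{cor}

\begin{proof}
The first line of~\eqref{eq:Pi} follows from~\eqref{eq:split}, and the second from Proposition~\ref{prop:formal}(c). The third follows from Proposition~\ref{prop:formal}(a), except when $G=M$, $p=2$ and $n$ is odd. In that case, Proposition~\ref{prop:odd} gives $P_{n,2}=(1+x^2)(1-x^2)\Pi_2$.

Let $\rho_k$ be the number of cyclic factors in question. Then $\rho_1=0$, and by the universal coefficient theorem, $\dim H^k(G;\F_p)=\rho_k+\rho_{k+1}$ for $k\geq 1$. Comparing with~\eqref{eq:r}, we obtain $\rho_k=r_k(p)$.
\end{proof}

\section{The summands arising from the finite subgroups}\label{sec:finite}

\begin{prop}\label{prop:order}
Let $G\in\{\Gamma,M\}$, and let $k\geq 2$ be even. Then $y_k$ has order $m_k$, and generates a direct summand of $H^k(G)$.
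\end{prop}

\begin{proof}
We know that $m_ky_k=0$, so we may fix a prime $p$ dividing $m_k$ and localise at $p$. Let $p^s$ be the exact power of $p$ that divides $m_k$. It suffices to find a homomorphism from $H^k(G)$ to a cyclic group of order $p^s$ that sends $y_k$ to a generator. If $s=1$, this amounts to showing that $y_k$ is non-zero modulo $p$.

First let $G=\Gamma$, and let $F\subset\Gamma$ be finite. The cover of $D$ that corresponds to $F$ is a finite-dimensional manifold, and up to homotopy it is an $\mathbb S^3$-bundle over $K(F,1)$. By the Gysin sequence, multiplication by $e|_F$ is an isomorphism in large degrees, for all coefficient modules. By dimension shifting, the same is true in all degrees of Tate cohomology (compare~\cite[VI.9]{Br}). Hence $H^{4j}(F)$ is cyclic of order $|F|$, generated by $e^j|_F$, and multiplication by $e^j|_F$ maps $H^2(F)$ isomorphically onto $H^{4j+2}(F)$.
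\begin{enumerate}[(a)]
\item Suppose that $k=4j$. We choose $F$ among the three groups of Theorem~\ref{th:gg} in such a way that the $p$-part of $|F|$ is $p^s$. If $p$ is odd, this is possible because $p$ divides just one of $n$, $n-1$ and $n-2$. If $p=2$ and $n$ is odd, we take $\Z_{2(n-1)}$. If $p=2$ and $n$ is even, one of $n$ and $n-2$ is twice an odd number, and we take $\Dic_{4N}$, where $N$ is the other one. Restriction to $F$ is the required homomorphism.
\item Suppose that $k=4j+2$ and $p\nmid n$. Let $F=\langle\alpha_1\rangle$. Since $\xi(\alpha_1)=n$, the class $a|_F$ generates the $p$-part of $H^2(F)\cong\Z_{2(n-1)}$, and restriction to $F$ works once more.
\item Suppose that $k=4j+2$ and $p\mid n$. Then $p=2$ and $s=1$. The class $a$ is non-zero modulo $2$, and $e$ is not a zero divisor modulo $2$ by Proposition~\ref{prop:formal}(a). So $ae^j$ is non-zero modulo $2$.
\end{enumerate}

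Now let $G=M$ and $p=2$. Let $N$ be an element of $\{n,n-1,n-2\}$ that is divisible by the highest power of $2$. Let $C\subset\SO(3)$ be the cyclic group of order $N$ that preserves the configuration formed by a regular $N$-gon on the equator and $n-N$ poles. This gives a map $BC\to D_{\SO(3)}$. Under it, $q$ and $w_2$ pull back to $u^2$ and to the reduction of $u$, where $u$ generates $H^2(C)$.

If $k=4j$, then the $2$-part of $N$ is $2^s$, and $q^j$ restricts to the generator $u^{2j}$. If $k=4j+2$ and $n$ is odd, then $N=n-1$. By Proposition~\ref{prop:odd}, $bq^j$ restricts to an odd multiple of $u^{2j+1}$, as required. If $k=4j+2$ and $n$ is even, then $s=1$. The class $b$ is non-zero modulo $2$, and so is $bq^j$ by Proposition~\ref{prop:formal}(c).
\end{proof}

\section{The absence of further higher torsion}\label{sec:bock}

If $H$ is a graded $\F_p$-vector space on which $\beta$ acts as a differential, let $\BH^*(H)$ denote its cohomology. For a space or a group $Y$, we write $\BH^*(Y)=\BH^*(H^*(Y;\F_p))$.

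We recall how this is related to the finitely generated groups $H^*(Y;\Z)$~\cite[Section~3.E]{Ha}. A summand $\Z$ in degree $k$ contributes one class to $\BH^k(Y)$, and a summand $\Z_p$ contributes nothing. A summand $\Z_{p^s}$ in degree $k$, where $s\geq 2$, contributes two classes. One lies in degree $k$, and is the reduction of a generator. The other lies in degree $k-1$, and is not in the span of the reductions of integral classes. By Theorem~\ref{th:conf}(b), and since $H^2(\Gamma)\to H^2(D)$ is an isomorphism by the Gysin sequence, we have:
\begin{equation}\label{eq:BHD}
\begin{gathered}
\text{$\BH^k(D)=0$ for $k\geq 4$, and $\BH^2(D)$ is spanned by the image of $a$;}\\
\text{moreover, $\BH^2(D)=0$ unless $p^2$ divides $2(n-1)$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:span}
Let $G\in\{\Gamma,M\}$, and let $p$ divide $2n(n-1)(n-2)$. Then for all even $k\geq 2$, $\BH^k(G)$ is spanned by the reduction of $y_k$.
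\end{prop}

\begin{proof}
We shall make repeated use of the following observation. If multiplication by an element $y$ of even degree $l$ is injective on $H$ and commutes with $\beta$, then there is an exact sequence
\begin{equation}\label{eq:les}
\BH^{k-l}(H)\stackrel{y}{\longrightarrow}\BH^k(H)\longrightarrow\BH^k(H/yH).
\end{equation}
\begin{enumerate}[(a)]
\item Let $G=\Gamma$. We take $H=H^*(\Gamma;\F_p)$ and $y=e$. By Proposition~\ref{prop:formal}(a), $H/yH=H^*(D;\F_p)$. It follows from~\eqref{eq:BHD} and~\eqref{eq:les} that $\BH^2(\Gamma)$ is spanned by $a$, and that $\BH^k(\Gamma)=e\cdot\BH^{k-4}(\Gamma)$ for $k\geq 4$. The result follows by induction. This also deals with $G=M$ when $p$ is odd.

\item Let $G=M$ and $p=2$, with $n$ odd. We take $H=H^*(M;\F_2)$ and $y=w_2$, which is the reduction of an integral class. By Proposition~\ref{prop:odd}, $\BH^k(H/yH)$ is a summand of $\BH^{k+2}(D)$, so it vanishes for $k\geq 2$. Hence $\BH^k(M)$ is spanned by $w_2^{k/2}$ for $k$ even, and this is the reduction of $y_k$.

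\item Let $G=M$ and $p=2$, with $n$ even. By Proposition~\ref{prop:formal}(c), $H=H^*(M;\F_2)$ is free over $\F_2[w_2,w_3]$. We have $\beta w_2=w_3$ and $\beta w_3=0$. So $\beta$ acts on $\overline H=H/w_3H$, where it commutes with multiplication by $w_2$. The latter is injective, with cokernel $H^*(D;\F_2)$. Since $4\nmid 2(n-1)$, \eqref{eq:BHD} and~\eqref{eq:les} show that $\BH^{2i}(\overline H)$ is spanned by $w_2^i$ for all $i\geq 0$.

If $\beta x=0$, then $w_3x=\beta(w_2x)$. So multiplication by $w_3$ vanishes on $\BH^*(H)$, and we obtain short exact sequences
\[
0\longrightarrow\BH^k(H)\longrightarrow\BH^k(\overline H)\stackrel{\partial}{\longrightarrow}\BH^{k-2}(H)\longrightarrow 0.
\]
For $k=4j$, the class $w_2^{2j}$ is the image of $q^j$, which therefore spans $\BH^{4j}(H)$. For $k=4j+2$, we have $\partial(w_2^{2j+1})=q^j$. If $q^j$ is non-zero in $\BH^{4j}(H)$, then $\partial$ is injective. If it is zero, then $w_2^{2j}$, and hence $w_2^{2j+1}$, vanishes in $\BH^*(\overline H)$. In both cases, $\BH^{4j+2}(H)=0$.\qedhere
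\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $y_k=0$ for $k$ odd. Fix a prime $p$ and an integer $k\geq 1$, let $A=H^k(G;\Z_{(p)})$, and let $\overline A=A/\langle y_k\rangle$. We claim that $p\overline A=0$.

If $p\nmid 2n(n-1)(n-2)$, then by~\eqref{eq:split}, $A$ is a finite summand of $H^k(D;\Z_{(p)})$. So $pA=0$ by Theorem~\ref{th:conf}(b).

Now suppose that $p$ divides $2n(n-1)(n-2)$. If $k$ is odd, then by Proposition~\ref{prop:span}, $\BH^{k-1}(G)$ is spanned by the reduction of an integral class. So $A$ has no cyclic summand of order $p^2$ or more. If $k$ is even, the kernel of $A\to\BH^k(G)$ is $pA+A[p]$, where $A[p]$ is the subgroup annihilated by $p$. So Proposition~\ref{prop:span} gives $A=\langle y_k\rangle+pA+A[p]$, whence $p\overline A=p^2\overline A$. Since $\overline A$ is a finite $p$-group, the claim follows.

By Proposition~\ref{prop:order}, $A$ is thus the direct sum of the $p$-part of $\Z_{m_k}$ and an elementary Abelian $p$-group. The total number of cyclic factors is $r_k(p)$ by Corollary~\ref{cor:series}.
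\end{proof}

\section{Farrell cohomology and examples}\label{sec:farrell}

\begin{cor}\label{cor:farrell}
The Farrell cohomology $\widehat H^*(B_n(\St))$ is periodic of period exactly $4$, and has exponent $2n(n-1)(n-2)$. For all $i\in\Z$, $\widehat H^i(B_n(\St))$ is isomorphic to the group given by Theorem~\ref{th:main}, for any $k\geq n-2$ with $k\equiv i\bmod 4$.
\end{cor}

\begin{proof}
The space $W$ in the proof of Lemma~\ref{lem:kpi} has the homotopy type of a complex of dimension $n-3$, and $\pi_1(W)$ has finite index in $\Gamma$. So Farrell cohomology coincides with ordinary cohomology in degrees $k\geq n-2$~\cite[X.3]{Br}. Since $D$ is finite dimensional, the Gysin sequence and dimension shifting show that $e$ is invertible in $\widehat H^*(\Gamma)$. The period thus divides $4$, and is equal to $4$ because $\Gamma$ contains $\Dic_{4n}$. The exponent of the ring $\widehat H^*(\Gamma)$ is the order of any invertible element, such as $e^j$ for large $j$. This is given by Proposition~\ref{prop:order}.
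\end{proof}

For small values of $n$, Theorem~\ref{th:main} yields the following groups $H^k(B_n(\St);\Z)$, where $k\geq 2$. The columns are indexed by the residue of $k$ modulo $4$.
\[
\begin{array}{c|cccc}
n & k\equiv 2 & k\equiv 3 & k\equiv 0 & k\equiv 1\\ \hline
3 & \Z_4 & 0 & \Z_{12} & 0\\
4 & \Z_6 & \Z_2 & \Z_{48} & 0\\
5 & \Z_8 & \Z_2 & \Z_{120} & \Z_2\\
6 & \Z_{10} & \Z_2 & \Z_{240}\oplus\Z_2 & \Z_6
\end{array}
\]
The first row is the cohomology of $B_3(\St)\cong\Dic_{12}$. To obtain the last row, note that
\begin{align*}
P_{6,2}&=1+x+2x^2+3x^3+2x^4+x^5,\\
P_{6,3}&=1+x^3+x^4+x^5,\\
P_{6,5}&=1+x+x^2+x^3,
\end{align*}
and that $P_{6,p}=1+x^3$ for $p\geq 7$. For $p=2,3,5$, the series~\eqref{eq:r} are respectively
\[
\frac{x^2+x^3+2x^4+x^5}{1-x^4},\qquad \frac{x^4+x^5}{1-x^4},\qquad \frac{x^2+x^4}{1-x^4},
\]
and they vanish for the other primes.

\begin{thebibliography}{BCP}

\bibitem[AP]{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

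\bibitem[Ar]{Ar} V.~I.~Arnol'd, On some topological invariants of algebraic functions, \emph{Trudy Moskov. Mat. Ob\v{s}\v{c}.} \textbf{21} (1970), 27--46.

\bibitem[BC]{BC} D.~J.~Benson and F.~R.~Cohen, Mapping class groups of low genus and their cohomology, \emph{Mem. Amer. Math. Soc.} \textbf{90} (1991), no.~443.

\bibitem[Bi]{Bi} J.~S.~Birman, \emph{Braids, links and mapping class groups}, Ann. of Math. Studies \textbf{82}, Princeton University Press, 1974.

\bibitem[BCP]{BCP} C.-F.~B\"odigheimer, F.~R.~Cohen and M.~D.~Peim, Mapping class groups and function spaces, \emph{Contemp. Math.} \textbf{271} (2001), 17--39.

\bibitem[Br]{Br} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics \textbf{87}, Springer, 1982.

\bibitem[Co1]{Co1} F.~R.~Cohen, The homology of $\mathcal C_{n+1}$-spaces, $n\geq 0$, in \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics \textbf{533}, Springer, 1976.

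\bibitem[Co2]{Co2} F.~R.~Cohen, On the mapping class groups for punctured spheres, the hyperelliptic mapping class groups, $\SO(3)$, and $\operatorname{Spin}^c(3)$, \emph{Amer. J. Math.} \textbf{115} (1993), 389--434.

\bibitem[CM]{CM} F.~R.~Cohen and M.~A.~Maldonado, Mapping class groups and function spaces: a survey, arXiv:1410.2200.

\bibitem[Du]{Du} J.~Duflot, Depth and equivariant cohomology, \emph{Comment. Math. Helv.} \textbf{56} (1981), 627--637.

\bibitem[Fu]{Fu} D.~B.~Fuks, Cohomologies of the braid group mod $2$, \emph{Funct. Anal. Appl.} \textbf{4} (1970), 143--151.

\bibitem[GG]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, The classification and the conjugacy classes of the finite subgroups of the sphere braid groups, \emph{Algebr. Geom. Topol.} \textbf{8} (2008), 757--785.

\bibitem[Ha]{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Mu]{Mu} K.~Murasugi, Seifert fibre spaces and braid groups, \emph{Proc. London Math. Soc.} \textbf{44} (1982), 71--84.

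\bibitem[Ro1]{Ro1} T.~Rossi, Homology operations for gravity algebras, arXiv:2404.10639.

\bibitem[Ro2]{Ro2} T.~Rossi, On the topology of $\mathcal M_{0,n+1}/\Sigma_n$, arXiv:2404.15494.

\bibitem[Sa]{Sa} P.~Salvatore, Configuration spaces on the sphere and higher loop spaces, \emph{Math. Z.} \textbf{248} (2004), 527--540.

\bibitem[Sc]{Sc} C.~Schiessl, Integral cohomology of configuration spaces of the sphere, arXiv:1801.04273.

\bibitem[St]{St} M.~Stukow, Conjugacy classes of finite subgroups of certain mapping class groups, \emph{Turkish J. Math.} \textbf{28} (2004), 101--110.

\bibitem[Va]{Va} F.~V.~Vainshtein, Cohomologies of braid groups, \emph{Funct. Anal. Appl.} \textbf{12} (1978), 135--137.

\end{thebibliography}

\end{document}
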